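\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Particle--sparticle alignment without universality
in SUSY GUT with local $SU(3)_H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breaking of a horizontal symmetry $SU(3)_H$ induces sfermion flavor
violation through non-universal $A$-terms and, if the symmetry is local,
through $D$-terms. We show that flat directions can remove both effects
with no relation imposed among the soft terms. One pair of spectator
sextets allows any model with global $SU(3)_H$ to be gauged with exactly
vanishing tree-level $D$-terms. We construct a renormalizable
$SU(5)\times SU(3)_H$ model with arbitrary charged fermion masses in which,
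for an open set of soft terms and to all orders in the light--heavy mixing,
all tree-level sfermion masses and trilinear couplings are diagonal in the
fermion mass bases. The CKM matrix is a flat direction. A perturbation of
arbitrarily small strength $\eps$ can fix it at any value, and misaligns the
soft terms by $O(\eps)$. Such alignment is impossible for an isolated
vacuum whose CKM matrix depends on the couplings.
\end{abstract}

\maketitle

Supersymmetry adds a second flavor puzzle to that of the standard model.
The first is the origin of the Yukawa matrices of the minimal
supersymmetric standard model (MSSM),
\begin{equation}\label{Yuk}
W_Y=l\hat\la_e e^cH_1+q\hat\la_d d^cH_1+q\hat\la_u u^cH_2 .
\end{equation}
The second is why the soft SUSY breaking (SSB) terms
\begin{align}\label{SSB}
V_{\rm soft}={}&\big(\tilde l\hat A_e\tilde e^cH_1
+\tilde q\hat A_d\tilde d^cH_1+\tilde q\hat A_u\tilde u^cH_2
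+{\rm h.c.}\big)\nonumber\\
&+\sum_f\tilde f^\dagger\hat m^2_f\tilde f ,
\end{align}
of typical size $\tilde m$, do not cause large flavor changing (FC)
effects. The safest possibility is {\em alignment}, by which we mean that
every matrix in (\ref{SSB}) is diagonal in the mass basis of the
corresponding fermions. For $\hat m^2_q$ this must hold in both the up
and the down basis. All neutral gaugino couplings then conserve flavor.

Grand unification makes alignment hard to obtain. Interactions above the
GUT scale $M_X$ \cite{HKR} and the decoupling of heavy states \cite{DP}
spoil even universal boundary conditions, and minimal flavor violation
admits more structures in $SU(5)$ than in the standard model \cite{MFV}.
Berezhiani \cite{B96} showed that a chiral horizontal symmetry
\cite{su3H} can tie the SSB terms to the Yukawa matrices in an $SU(5)$
model with heavy vector-like fermions. His relations align the leptons and
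down quarks, though not the up quarks. They were derived in the seesaw
limit, and they need a special form of the $A$-terms, such as Planck scale
universality. The symmetry also had to be global, because of the
$D$-terms \cite{KMY}.

Later work has eased these two restrictions without removing them. In
models with several horizontal Higgs fields (flavons), their $F$-terms and
$A$-terms misalign the trilinear couplings, by an amount that can be
reduced in particular schemes \cite{Fterms}. The $D$-terms can be
suppressed if the flavon soft masses are degenerate or small \cite{Dsupp},
or cancelled against a mirror sector \cite{mirror}. Symmetry solutions
exist for local $SU(2)_H$ and $SO(3)_H$ \cite{BB,BGRS}, while
ref.~\cite{BGRS} reports finding no simple solution for $SU(3)_H$. Full
alignment was obtained for the global group $SU(3)^5$ \cite{BR}, which does
not commute with $SU(5)$.

In this letter we obtain full tree-level alignment in $SU(5)$ with one
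local $SU(3)_H$. The SSB parameters have to obey inequalities only. The
tool is an accidental symmetry of the flavon potential, which leaves the
orientations of some VEVs free. That the quark mixing angles can be
such pseudo-Goldstone modes was proposed in refs.~\cite{AB,BR}, and
dynamical orientation of the soft terms in ref.~\cite{DGT}. The
relaxation of the $D$-terms to zero and the unified model given below are,
to our knowledge, new.

The superpotentials that we need have the form
\begin{equation}\label{form}
W=\sum_k X_kP_k(z)+W_0(z),
\end{equation}
where the $P_k$ have linearly independent gradients and involve a scale
$v\gg\tilde m$. Every multiplet has its own soft mass $m_i$, and every
coupling $y$ has its own SSB partner $A_yy$. As usual \cite{spurion}, we
include these by the substitution $y\to y(1-\theta^2A_y)$ and by factors
$Z_i=1-\theta^2\bar\theta^2m_i^2$ in the kinetic terms. The $X_k$ are
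superheavy. Their kinetic terms and soft masses give corrections suppressed
by $\tilde m/v$, which we neglect throughout. They are therefore Lagrange
multipliers which impose $P_k=0$ as superfield equations. Apart from
$D$-terms, the potential is
\begin{align}\label{V}
V={}&\sum_i m_i^2|z_i|^2\nonumber\\
&+\max_{\cF}\Big[-\sum_i|\cF_i|^2
-\Big(\int\! d^2\theta\,W_0+{\rm h.c.}\Big)\Big],
\end{align}
with the maximum taken over those auxiliary components $\cF_i$ of the
$z_i$ which satisfy the constraints.

Let us first see what general SSB terms do in the model of
ref.~\cite{B96}. The matter and Higgs superfields transform under
$SU(5)\times SU(3)_H$ as
\begin{equation}\label{f}
f_{\bar5}\sim(\bar5,3),\ \ f_{10}\sim(10,3),\ \
H\sim(5,1),\ \ \bar H\sim(\bar5,1).
\end{equation}
That model has heavy states $F\sim(10,\bar3)$ and $F_c$, flavons
$\chi_n$, and
\begin{equation}\label{Wold}
W=gf_{\bar5}F\bar H+g'f_{10}FH
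+F_c\Big(MF+\sum_na_n\chi_nf_{10}\Big).
\end{equation}
Up to a sign, the constraint in the lepton sector is
$E^c=(\hat\kappa-\theta^2\hat\rho)e^c$, where $E^c\subset F$ and
$\hat\kappa=\sum a_n\langle\chi_n\rangle/M$. The matrix $\hat\rho$ collects
the $A$-terms and the flavon $F$-terms. We substitute this in (\ref{V}),
shift
$\cF_{e^c}\to\cF_{e^c}+\hat c^2\hat\kappa^\dagger\hat\rho\,\tilde e^c$
with $\hat c=(\one+\hat\kappa^\dagger\hat\kappa)^{-1/2}$, and rescale
$e^c\to\hat c\,e^c$. To all orders in $\hat\kappa$, this gives
$\hat\la_e=g\hat\kappa\hat c$ and
\begin{align}\label{old}
\hat A_e={}&A_g\hat\la_e
+g(\one+\hat\kappa\hat\kappa^\dagger)^{-1}\hat\rho\,\hat c ,\nonumber\\
\hat m^2_{e^c}={}&m_{10}^2\one
+\frac{m_F^2-m_{10}^2}{g^2}\hat\la_e^\dagger\hat\la_e\nonumber\\
&-\hat c\,\hat\rho^\dagger
(\one+\hat\kappa\hat\kappa^\dagger)^{-1}\hat\rho\,\hat c .
\end{align}
For $\hat\rho=0$ the lepton alignment of ref.~\cite{B96} thus survives
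beyond the seesaw limit. For independent $A_{a_n}$, however, $\hat A_e$ is
not aligned, contrary to what is stated there \cite{note1}. With a
Fritzsch texture its $e\mu$ entry is of order
$\tilde m\sqrt{\la_e\la_\mu}$, and it induces $\mu\to e\gamma$.

The difficulty is a general one. Take any model whose supersymmetric
vacuum is isolated up to gauge transformations, with only the MSSM fields
light. Its low energy Yukawa matrices are holomorphic functions of the
couplings $y$, and its kinetic matrices depend on $y$ and $y^*$. A linear
redefinition of the light fields, holomorphic in $y$, makes the kinetic
matrices equal to $\one+O(|y-y_0|^2)$ near the actual couplings $y_0$. In
this basis the substitution $y\to y(1-\theta^2A_y)$ gives
\begin{equation}\label{nogo}
\hat A_{u,d}=\frac{d\hat\la_{u,d}}{ds}\bigg|_{s=0},\qquad
y(s)=y_0(1+sA_y),
\end{equation}
where $\hat\la_{u,d}$ are the canonically normalized matrices. If
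$\hat A_u$ and $\hat A_d$ are aligned, then $\hat\la_{u,d}$ stay diagonal
to first order in $s$. As the quark masses are non-degenerate, all CKM
moduli $|V_{ab}|$ are then stationary. Hence, if some $|V_{ab}|$ has a
nonzero derivative with respect to a coupling, alignment imposes a
nontrivial linear condition on the $A_y$. With unrelated SSB terms,
either the mixing angles cannot be adjusted through the couplings at all,
or the vacuum must have flat directions. We follow the second route.

The building block consists of $n\le N$ pairs of $N$-component columns
$\phi_a$ and rows $\bar\phi_a$, with singlets $X_{ab}$ and
\begin{equation}\label{block}
W=\sum_{a,b=1}^ny_{ab}X_{ab}\big(\bar\phi_a\phi_b-\delta_{ab}v_a^2\big).
\end{equation}
Each pair is odd under a parity of its own, under which the $X_{ab}$
transform accordingly. The soft masses $m_a^2$ and $\bar m_a^2$ therefore
do not mix different pairs. The potential is $U(N)$ invariant, and the
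constraints read
\begin{equation}\label{con}
\bar\phi_a\phi_b=\delta_{ab}v_a^2(1+\theta^2c_a).
\end{equation}
Here $v_a>0$, and $c_a$ is the difference of the SSB parameters of the
cubic and linear terms. We assume only the stability conditions
\begin{equation}\label{stab}
m_a^2,\ \bar m_a^2>0,\qquad |c_a|<m_a+\bar m_a .
\end{equation}

To find the vacuum, note that for any real $t_a$ the choice
\begin{equation}\label{trial}
\cF_{\phi_a}=t_ac_a\phi_a,\qquad
\cF_{\bar\phi_a}=(1-t_a)c_a\bar\phi_a
\end{equation}
solves the $\theta^2$ part of (\ref{con}). Define
\begin{equation}
\mu_a^2=m_a^2-t_a^2|c_a|^2,\quad
\bar\mu_a^2=\bar m_a^2-(1-t_a)^2|c_a|^2 .
\end{equation}
By (\ref{stab}), both are positive on a nonempty interval of $t_a$. We
take the $t_a$ which maximizes $\mu_a\bar\mu_a$ on it, so that
\begin{equation}\label{t}
t_a=\frac{\mu_a^2}{\mu_a^2+\bar\mu_a^2}
\end{equation}
(for $c_a=0$ this is the definition of $t_a$). Since (\ref{V}) is a
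maximum over $\cF$, we obtain
\begin{align}\label{bound}
V&\ge\sum_a\big(\mu_a^2|\phi_a|^2+\bar\mu_a^2|\bar\phi_a|^2\big)
\nonumber\\
&=\sum_a\big(|\mu_a\phi_a-\bar\mu_a\bar\phi_a^\dagger|^2
+2\mu_a\bar\mu_av_a^2\big).
\end{align}
In view of (\ref{con}), the last expression is smallest precisely when
\begin{equation}\label{frame}
\phi_a=v_a\sqrt{\bar\mu_a/\mu_a}\;u_a,\quad
\bar\phi_a=v_a\sqrt{\mu_a/\bar\mu_a}\;u_a^\dagger ,
\end{equation}
with $u_a^\dagger u_b=\delta_{ab}$.

At these points the bound is attained. Indeed, eqs.~(\ref{trial}) and
(\ref{t}) give
$(\cF_{\phi_a},\cF_{\bar\phi_a})\propto(\bar\phi_a^\dagger,\phi_a^\dagger)$
for each $a$. This vector is orthogonal to every variation of $\cF$ that
preserves (\ref{con}), so (\ref{trial}) is the solution of least norm.
The minima thus form a single $U(N)$ orbit of orthonormal frames $u_a$. By
(\ref{bound}), $V$ grows at least quadratically away from this orbit. On
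it, each $F$-term is parallel to its own VEV.

The two members of a pair have different lengths,
\begin{equation}\label{r}
r_a\equiv|\phi_a|^2-|\bar\phi_a|^2
=v_a^2\Big(\frac{\bar\mu_a}{\mu_a}-\frac{\mu_a}{\bar\mu_a}\Big).
\end{equation}
From (\ref{t}) we have
$m_a^2-\bar m_a^2=(\mu_a^2-\bar\mu_a^2)[1+|c_a|^2/(\mu_a^2+\bar\mu_a^2)]$,
so $r_a\neq0$ whenever $m_a\ne\bar m_a$. This imbalance is the usual
source of the $D$-term problem. It can also be used to solve it.

Consider any model with global $SU(3)_H$, at a minimum of its tree-level
potential $V_{\rm gl}$. Gauging the symmetry \cite{note2} adds
$V_D=\frac14g_H^2\Tr\hat D^2$. Here $\hat D$ is a traceless hermitian
matrix, normalized so that an antitriplet $z$ contributes the traceless
part of $zz^\dagger$. Let $\hat D_0$ be its value in the given minimum. We
add two symmetric matrices $S\sim(1,\bar6)$ and $\bar S\sim(1,6)$, odd
under a new parity, with
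\begin{equation}\label{WS}
W_S=y_SX_S\big(\Tr\bar SS-v_S^2\big).
\end{equation}
This is the block (\ref{block}) with $n=1$ and $N=6$, so its potential
$V_S$ has an accidental $U(6)$ symmetry. The minima are $S=|S|\sigma$,
$\bar S=|\bar S|\sigma^\dagger$, where $\sigma$ is {\em any} symmetric
matrix with $\Tr\sigma\sigma^\dagger=1$. Then
\begin{equation}\label{D}
\hat D=\hat D_0+2r_S\big(\sigma\sigma^\dagger-\tfrac13\one\big).
\end{equation}
Suppose that, in the operator norm,
\begin{equation}\label{cap}
\|\hat D_0\|<\tfrac23|r_S| .
\end{equation}
For any $m_S\neq\bar m_S$ obeying (\ref{stab}), this holds once $v_S$ is
large enough. The matrix $\frac13\one-\hat D_0/2r_S$ is now positive with
unit trace, and can be written as $U\diag(x_i)U^\dagger$ with $U$ unitary.
For
\begin{equation}\label{sigma}
\sigma=U\diag(\sqrt{x_i})\,U^T
\end{equation}
we get $\hat D=0$. Each term of $V_{\rm gl}+V_S+V_D$ is then separately at
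its minimum, and so the sum is at a minimum too.

Around this point, $V_D$ has no terms quadratic or cubic in the sfermions
and Higgs doublets. These fields shift the flavons only at second order,
which changes only their quartic couplings. Therefore {\em the local
theory has the same flavon VEVs and the same tree-level SSB terms
(\ref{SSB}) as the global one}. Exact cancellation holds throughout the
open region (\ref{cap}) and for every $g_H$, because $\sigma$ readjusts
when the parameters change. In particular, the relations (\ref{old}) hold
for local $SU(3)_H$. The hierarchical sextet vacuum of ref.~\cite{BR},
which is not $D$-flat by itself, also becomes admissible.

We turn to the aligned model. Besides (\ref{f}) and (\ref{WS}), it has two
blocks (\ref{block}) with $n=N=3$. One is made of $\phi_a\sim(1,\bar3)$ and
$\bar\phi_a$, the other of $\psi_a\sim(1,\bar3)$ and $\bar\psi_a$. We call
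their frames $u_a$ and $d_a$. The seven parities forbid renormalizable
couplings between the three blocks, except through the neutral fields
$X$. Those couplings merely form linear combinations of the constraints,
and so redefine $v_a$ and $c_a$. Apart from $V_D$, the flavon potential
thus has the symmetry $U(3)\times U(3)\times U(6)$. Each pair adds
$r_a(u_au_a^\dagger-\frac13\one)$, or its analogue with $d_a$, to
$\hat D_0$. Condition (\ref{cap}) therefore holds for all orientations of
the frames if
\begin{equation}\label{cap2}
|r_S|>\sum_a\big(|r_{\phi_a}|+|r_{\psi_a}|\big).
\end{equation}

The frames reach the fermions through the heavy superfields
\begin{align}\label{mess}
&H_a\sim(5,\bar3),&&\Delta\sim(5,\bar6),\nonumber\\
&\Psi_a\sim(\bar5,1),&&\Psi\sim(\bar5,\bar3),
\end{align}
and their conjugates, labelled by $c$. The field $H_a$ has the parity of
$\phi_a$, and $\Psi_a$ that of $\psi_a$. We take
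\begin{align}\label{Wnew}
W_u={}&hf_{10}f_{10}\Delta
+\Delta_c\Big(M\Delta-\sum_ak'_a\phi_aH_a\Big)\nonumber\\
&+\sum_aH_{ca}\big(M_aH_a-k_a\phi_aH\big),\nonumber\\
W_d={}&gf_{10}\Psi\bar H
+\Psi_c\Big(M'\Psi-\sum_ap'_a\psi_a\Psi_a\Big)\nonumber\\
&+\sum_a\Psi_{ca}\big[(M'_a+b_a\Phi)\Psi_a-p_a\psi_af_{\bar5}\big],
\end{align}
where $\Phi\sim(24,1)$ breaks $SU(5)$. The messengers of the up sector are
Higgs-like, so that $f_{10}$ mixes with nothing \cite{note3}. As in
ref.~\cite{B96}, we assume that the family-blind GUT Higgs sector leaves one
pair of doublets light.

The conjugate messengers are the multipliers of (\ref{form}). By
(\ref{trial}), the superfields $\phi_a$ and $\psi_a$ are multiples of the
constant vectors $u_a$ and $d_a$, {\em including their $\theta^2$
components}. The exact solution of the constraints is therefore
\begin{align}\label{sol}
H_a&=\xi_au_aH,&\Delta&=\sum_a\xi'_au_au_a^TH,\nonumber\\
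\Psi_a&=\zeta_a\,d_a^Tf_{\bar5},&
\Psi&=\sum_a\zeta'_ad_a\,d_a^Tf_{\bar5},
\end{align}
with the chiral spurions
\begin{align}\label{xi}
\xi_a&=\frac{k_a\,u_a^\dagger\phi_a}{M_a},&
\xi'_a&=\frac{k'_a\,u_a^\dagger\phi_a}{M}\,\xi_a,\nonumber\\
\zeta_a&=\frac{p_a\,d_a^\dagger\psi_a}{M'_a+b_a\Phi},&
\zeta'_a&=\frac{p'_a\,d_a^\dagger\psi_a}{M'}\,\zeta_a .
\end{align}
Here $\Phi$ stands for its eigenvalue, which differs between $d^c$ and
$l$. The effective superpotential is
\begin{equation}\label{Weff}
\sum_a\big[h\xi'_a(u_a^Tf_{10})^2H
+g\zeta'_a(d_a^Tf_{10})(d_a^Tf_{\bar5})\bar H\big].
\end{equation}
Since the frames are orthonormal, the kinetic terms are diagonal. That of
$f_{10}$ is unchanged, while $H$ and $d_a^Tf_{\bar5}$ acquire the factors
\begin{align}\label{N}
N_H&=Z_H+\sum_a\big(Z_{H_a}|\xi_a|^2+Z_\Delta|\xi'_a|^2\big),\nonumber\\
N_a&=Z_{\bar5}+Z_{\Psi_a}|\zeta_a|^2+Z_\Psi|\zeta'_a|^2 .
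\end{align}

For a chiral spurion $x$, write $x=x^0(1+\theta^2\tau[x])$. Each factor in
(\ref{N}) has the form $N=\sum_jZ_j|x_j|^2$, with one of the $x_j$ equal
to 1. Let $N^0=\sum_j|x_j^0|^2$ and $w_j=|x^0_j|^2/N^0$. Expanding in
$\theta$ gives
\begin{align}\label{lnN}
&\ln N=\ln N^0+(\theta^2\gamma[N]+{\rm h.c.})
-\theta^2\bar\theta^2m^2[N],\nonumber\\
&\gamma[N]=\sum_jw_j\tau[x_j],\nonumber\\
&m^2[N]=\sum_jw_j\big(m_j^2-|\tau[x_j]-\gamma[N]|^2\big).
\end{align}
We normalize the fields by dividing out
$\sqrt{N^0}\,(1+\theta^2\gamma)$. With a numerical factor absorbed in $h$,
the Yukawa eigenvalues and the CKM matrix are
\begin{equation}\label{lam}
\la_{u,a}=\frac{h\xi'^0_a}{\sqrt{N^0_H}},\quad
\la_{d(e),a}=\frac{g\zeta'^0_a}{\sqrt{N_a^0}},\quad
V_{ab}=d_b^\dagger u_a .
\end{equation}
In the respective fermion mass bases, the SSB terms are
\begin{align}\label{main}
&\hat m^2_q=\hat m^2_{u^c}=\hat m^2_{e^c}=m_{10}^2\one,\nonumber\\
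&\hat m^2_{d^c(l)}=\diag\big(m^2[N_a]\big),\nonumber\\
&\hat A_u=\diag\big\{\la_{u,a}\big(A_h-\tau[\xi'_a]+\gamma[N_H]\big)\big\},
\nonumber\\
&\hat A_{d(e)}=\diag\big\{\la_{d(e),a}
\big(A_g-\tau[\zeta'_a]+\gamma[N_a]\big)\big\}.
\end{align}
There is no $D$-term contribution, by (\ref{cap2}).

Eq.~(\ref{main}) is our main result. All eight matrices are aligned,
including those of the up sector. We have made no expansion in $\xi$ or
$\zeta$, so the large top mass causes no difficulty. The SSB terms are
restricted only by (\ref{stab}) and (\ref{cap2}). If the couplings, the
SSB terms and $\langle\Phi\rangle$ are real, then all $\tau$ and $\gamma$
are real. The ratios $A_{f,a}/\la_{f,a}$ then carry no phases that could
induce electric dipole moments, although $V$ can be complex.

The nine masses are unconstrained. The $k'_a$ adjust the three
$\la_{u,a}$, subject to $\sum_a|\la_{u,a}|^2<|h|^2$. The parameters $M'_a$
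and $b_a$ fix $\zeta_a$ separately for $d^c$ and $l$ \cite{note4}, and
with suitable $p'_a$ one obtains any
$0<|\la_{d,a}|,|\la_{e,a}|<|g|$. The mass hierarchy can be ascribed to
$v_1\ll v_2\ll v_3$, since $\xi'_a$ and $\zeta'_a$ are quadratic in the
VEVs.

The matrix $V$ is the relative orientation of the two frames. So far it is
undetermined, which is how the model escapes (\ref{nogo}). To fix it, add
the gauge covariant form of the small K\"ahler terms
\begin{equation}\label{dK}
\delta K=\eps\sum_{a,b}\big(\alpha_{ab}|\phi_a^\dagger\psi_b|^2
+\beta_{ab}|\phi_a^\dagger\psi_b|^4\big).
\end{equation}
Here $\alpha_{ab}$ and $\beta_{ab}$ are real spurions with general SSB
components. Since $\delta K$ does not contain $S$, the argument leading to
(\ref{sigma}) still applies. Thus $\hat D=0$ exactly for small $\eps$, and
it suffices to minimize the remaining potential
$V_0+\eps V_1+O(\eps^2)$.

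The $\cF$'s are at an extremum, so $\eps V_1$ is $-\int d^4\theta\,\delta K$
evaluated on the unperturbed superfields. On the orbit $\mathcal O$ of
minima of $V_0$ this gives
\begin{equation}\label{V1}
V_1=\sum_{a,b}\big(\tilde\alpha_{ab}|V_{ab}|^2
+\tilde\beta_{ab}|V_{ab}|^4\big).
\end{equation}
Each coefficient is the overall normalization of $\alpha_{ab}$ or
$\beta_{ab}$ times a generically nonzero function of the SSB parameters.
Given any unitary matrix $V^0$, we can choose these normalizations so that
$\tilde\beta_{ab}>0$ and
$\tilde\alpha_{ab}=-2\tilde\beta_{ab}|V^0_{ab}|^2$. Up to a constant,
\begin{equation}
V_1=\sum_{a,b}\tilde\beta_{ab}\big(|V_{ab}|^2-|V^0_{ab}|^2\big)^2 .
\end{equation}
A $3\times3$ unitary matrix is determined by the moduli of its entries, up
to rephasing and complex conjugation \cite{BL}. The minimum on
$\mathcal O$ therefore reproduces $V^0$, with the sign of CP violation
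chosen spontaneously.

It remains to control the motion off $\mathcal O$. Minimize the full
potential on a compact neighborhood of $\mathcal O$, for $\eps>0$. Let
$\delta$ be the distance of the minimum from $\mathcal O$, and $\bar z$ the
nearest point of $\mathcal O$. We compare with the best point on
$\mathcal O$, and use (\ref{bound}) and the smoothness of $V_1$. This gives
\begin{equation}
C\delta^2-\eps L\delta+\eps\big[V_1(\bar z)-\min_{\mathcal O}V_1\big]
\le O(\eps^2),
\end{equation}
with constants $C,L>0$. Hence $\delta=O(\eps)$, so the minimum is an
interior one, and $|V_{ab}|\to|V^0_{ab}|$ as $\eps\to0$. The $\cF$'s, and
with them the matrices (\ref{SSB}), depend smoothly on the VEVs and on
$\eps$. For non-degenerate fermion masses, the corrections to (\ref{main})
are thus $O(\eps)$. The mixing angles stay finite while the misalignment
goes to zero.

Eqs.~(\ref{main}) are tree-level boundary conditions at the flavor scale.
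The limits on their accuracy given next are order of magnitude estimates.
The color triplets in $\Delta$ couple to all families, so proton stability
calls for $M\gtrsim10^{16}$~GeV. The fields (\ref{mess}) raise the one-loop
coefficient of minimal $SU(5)$ from $-3$ to $18$. Starting from
$\alpha_5^{-1}\simeq24$ at $M_X$, one still has $\alpha_5^{-1}\simeq10$ at
the reduced Planck mass $M_{Pl}$.

The accidental symmetry is broken at relative order $g_H^2/16\pi^2$ by
gauge loops, and at order $v^2/M_{Pl}^2$ by Planck scale K\"ahler terms.
Yukawa loops connect the frames only if they contain both $h$ and $g$,
which first happens at three loops. For $g_H\sim0.1$ and $v\sim M_X$ these
effects are about $10^{-4}$ or less, and $\eps$ should exceed them. Unlike
the usual $D$-term splitting, the gauge effect vanishes as $g_H\to0$. There
remain the MSSM running and the one-loop GUT thresholds \cite{HKR}. The
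latter give
$(\hat m^2_{e^c})_{12}/\tilde m^2\sim|h^2V_{td}V_{ts}|/16\pi^2$.
They are not enhanced by $\ln(M_{Pl}/M_X)$, since $SU(3)_H$ is unbroken
above the flavor scale.

The construction has a price. The mixing angles are fitted rather than
predicted, and neutrino masses have not been included. The flat directions
give very weakly coupled particles with masses of order $\tilde m$ or less,
whose cosmology we have not studied. Finally, superpotential terms such as
$(\bar\phi\psi)(\bar\psi\phi)/M_{Pl}$ must be absent, as they would lift
these directions supersymmetrically. Their absence is stable under
radiative corrections. It would follow from an $R$ symmetry under which the
flavons are neutral.

The cancellation of the $D$-terms is not tied to $SU(5)$. The spectators
are GUT singlets, so they serve equally for $SO(10)\times SU(3)_H$. The
horizontal group can also be any simple group, if one takes $S$ and
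$\bar S$ in the adjoint representation. Their contribution to $\hat D$ is
then $r_S[\sigma,\sigma^\dagger]$, with $\sigma$ any unit vector of the
complexified Lie algebra. Rotate $\hat D_0$ into the Cartan subalgebra and
set $\sigma=\sum_i\sqrt{x_i}\,E_{\alpha_i}$, where $x_i\ge0$,
$\sum x_i=1$, and the $\alpha_i$ are the simple roots together with the
lowest root. No difference of two of these is a root, so
$[\sigma,\sigma^\dagger]$ is the Cartan element $\sum_ix_i\alpha_i$. These
elements fill a simplex with the origin in its interior, because the lowest
root is a strictly negative combination of the simple roots. Hence
$\hat D_0$ is cancelled for large enough $|r_S|$. For a $U(1)$ factor the
mechanism fails, since the contribution of a pair does not depend on its
orientation.

To summarize, a local $SU(3)_H$ can align sparticles with particles in a
SUSY GUT without any universality of the SSB terms. Two spectator sextets
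make the tree-level $D$-terms vanish in an open region of parameters. With
the up and down flavons forming independent frames, the sfermion masses and
trilinear couplings take the flavor-diagonal form (\ref{main}), up to the
arbitrarily small terms that select the CKM matrix.

\begin{thebibliography}{99}
\bibitem{note1} Compare eq.~(15) of ref.~\cite{B96}. The extra term comes
from the mixing of $\tilde l$ with the heavy slepton
$\tilde E\subset F_c$ in $|g\tilde lH_1+M\tilde E|^2$, which is missing
from the mass matrix (14) there. We also find the opposite sign for the
term proportional to $m_F^2-m_{10}^2$.
\bibitem{note2} Anomalies are cancelled by $SU(5)$ singlets with positive
soft masses and no VEVs. Fifteen antitriplets suffice for the fields
(\ref{f}).
\end{thebibliography}

\end{document}
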